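\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}

\newcommand\cM{{\mathcal M}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\title{Orthogonal projections and coideal subalgebras\\ of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Chirvasitu's theorem on the right coideal $*$-subalgebras $A$ of a CQG algebra $H$. The theorem says that they correspond bijectively to the left module quotient $*$-coalgebras of $H$, that $H$ is faithfully flat over each of them, and that the canonical expectation $H\to A$ is positive exactly when the squared antipode preserves $A$.

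The expectation is obtained at the outset, as an orthogonal projection. Flatness and positivity then come from conjugating scalar projection matrices by a unitary corepresentation. The proof needs no Tannaka reconstruction, descent theory, Fourier transform or modular theory.
\end{abstract}

\tableofcontents

\section*{Introduction}

A CQG algebra $H$ plays the role of the representative functions on a compact group, and a right coideal $*$-subalgebra $A\subseteq H$ that of the functions on a homogeneous space. Classically, such a space is determined by the stabilizer of a point, and averaging over the stabilizer projects $H$ onto $A$. In the quantum case the stabilizer survives only as the coalgebra $H/HA^+$, where $A^+=A\cap\ker\eps$, and averaging need not preserve positivity.

To make the last point precise, let $H_u$ be the universal $C^*$ completion of $H$ and $A_u$ the closure of $A$ in it. As in \cite[Definition 4.1]{Chi18}, call a linear map $E:H\to A$ \emph{positive} if
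\begin{equation}\label{eq:pos}
 \sum_{i,j}a_i^*E(x_i^*x_j)a_j\ge 0\quad\text{in }A_u
\end{equation}
for all finite families $x_i\in H$ and $a_i\in A$. Write ${}^CH$ for the coinvariants of a quotient coalgebra $C$ (see \S\ref{subse.coid}). The result we reprove collects \cite[Theorems 3.2 and 4.2]{Chi18} and the splitting and flatness statements of \cite[Corollaries 3.4 and 3.5]{Chi18}.

\begin{theoremN}[Chirvasitu]
Let $H$ be a CQG algebra. The maps $A\mapsto H/HA^+$ and $C\mapsto{}^CH$ are inverse bijections between the right coideal $*$-subalgebras and the left module quotient $*$-coalgebras of $H$. For every right coideal $*$-subalgebra $A$:
\begin{enumerate}
\item[(1)] $H$ is faithfully flat as a left and as a right $A$-module;
\item[(2)] the inclusion $A\to H$ has a unique right $A$-linear, right $H$-colinear retraction $E:H\to A$;
\item[(3)] $E$ is positive if and only if $S^2(A)=A$, and in that case it extends to a unital completely positive projection of $H_u$ onto $A_u$.
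\end{enumerate}
\end{theoremN}

Left coideals are covered by reversing the comultiplication, which again gives a CQG algebra.

The proof in \cite{Chi18} reconstructs $C=H/HA^+$ from a category of equivariant $A$-modules and proves that this category is semisimple. The equality $A={}^CH$ and the map $E$ are read off from the resulting equivalence of categories, and flatness comes from Takeuchi's descent theorem \cite[Theorem 2]{Tak79}. One direction of (3) uses the relative Fourier transform of \cite{Chi14}. The other uses Takesaki's theorem on conditional expectations and analytic continuation of the modular group.

Part of that argument has a known shortcut. As De Commer and Dzokou Talla point out \cite[\S1.2]{DCDT}, an observation of Koppinen \cite[Lemma 3.1]{Kop93} produces the $*$-structure on $C$ directly. From there, Takeuchi's theorem yields faithful flatness over ${}^CH$; compare M\"uller and Schneider \cite[Theorem 2.2]{MS99}. This route still needs descent, and it still needs the equality $A={}^CH$, which \cite{DCDT} quotes from \cite{Chi18}. Bichon's direct proof of faithful flatness \cite{Bic} requires a bimodule retraction, and a one-sided module retraction does not suffice for general Hopf algebras \cite[\S3]{Bic}. For von Neumann algebraic counterparts of the bijection and of (3), see \cite{Tom07} and \cite{KK} respectively.

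We keep Koppinen's observation and replace the machinery by three uses of orthogonal projections. Below, $V\subseteq H$ is a finite-dimensional right coideal, $v$ is an orthonormal basis of $V$ written as a row, and $u$ is the associated unitary matrix over $H$.
\begin{itemize}
\item The map $E$ is the orthogonal projection onto $A$ for the inner product $h(xy^*)$, where $h$ is the Haar state. Its existence gives $A={}^CH$ at once.
\item If $p$ projects $V$ onto the orthogonal complement of $\ker(V\to C)$, then $e=u^*pu$ has entries in $A$ and $VA\cong eA^n$. This one matrix gives both flatness and the other half of the bijection.
\item If $S^2(A)=A$, the matrix $E(v^*v)$ is conjugate by $u$ to a hermitian scalar matrix. Cutting it down by its spectral projections shows that its eigenvalues are non-negative. This gives somewhat more than \eqref{eq:pos}: the left-hand side is a sum of elements $a^*a$ with $a$ in $A$ itself.
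\end{itemize}

Several ingredients have precedents. Kasprzak \cite[\S1]{Kas} studies the Hilbert space projection onto a von Neumann coideal without assuming invariance under the scaling group. That a right $A$-linear retraction forces $A={}^CH$ is noted in \cite[\S2.3]{Bic}. Idempotents built from matrix coefficients are a standard way to present quantum homogeneous vector bundles, as in \cite{HM99}. The convolution identities used in Lemma~\ref{le.phi} appear in \cite[\S1.2]{DCDT}, where they are derived with the help of \cite{Chi18}. What we contribute is a direct derivation of the whole theorem from the Peter--Weyl decomposition and the Haar state.

Section~\ref{se.prel} fixes notation. Section~\ref{se.proj} constructs $E$ and $e$, Section~\ref{se.corr} deduces the bijection and faithful flatness, and Section~\ref{se.exp} treats positivity.

\section{Preliminaries}\label{se.prel}

Algebras are complex and unital, and subalgebras contain the unit. We write $\Delta(x)=x_{(1)}\otimes x_{(2)}$. A \emph{right coideal} is a subspace $V\subseteq H$ with $\Delta(V)\subseteq V\otimes H$. Linear maps are applied to matrices entrywise, and the adjoint of a matrix $y$ over $H$ is given by $(y^*)_{ij}=y_{ji}^*$.

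\subsection{CQG algebras}\label{subse.cqg}

Throughout, $H$ is a CQG algebra: a Hopf $*$-algebra whose finite-dimensional comodules are all unitarizable. As in any Hopf $*$-algebra, the antipode is bijective and
\[
 x^\dagger:=S(x)^*=S^{-1}(x^*)
\]
is a conjugate-linear involution that preserves multiplication and reverses comultiplication. We use two standard facts, for which see \cite{DK94} or \cite[Chapter 11]{KS97}.

First, $H$ has a \emph{Haar state}, that is, a functional $h$ with
\[
 h(1)=1,\qquad h(x_{(1)})x_{(2)}=h(x)1=x_{(1)}h(x_{(2)}),\qquad h(x^*x)>0\ \text{ for }x\ne0.
\]
Moreover, $H$ is a direct sum of finite-dimensional subcoalgebras $H_\alpha$, which are mutually orthogonal for the inner product $h(xy^*)$.

Second, every finite subset of $H$ lies in a finite-dimensional right coideal $V$. We always equip such a $V$ with an inner product making it a unitary comodule. This means that for each orthonormal basis $v=(v_1,\dots,v_n)$, the matrix $u\in M_n(H)$ defined by $\Delta(v_j)=\sum_iv_i\otimes u_{ij}$ satisfies
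\[
 u^*u=uu^*=1,\qquad u_{ij}^\dagger=u_{ji},\qquad \Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj},\qquad \eps(u)=1.
\]

\subsection{Coideal subalgebras and quotient coalgebras}\label{subse.coid}

A \emph{left module quotient coalgebra} is a quotient $\pi:H\to C=H/I$ by a left ideal $I$ that is also a coideal. It is a quotient \emph{$*$-coalgebra} if $I^\dagger=I$. Put
\[
 \delta=(\pi\otimes\id)\circ\Delta:H\to C\otimes H,\qquad {}^CH=\{a\in H\mid\delta(a)=\pi(1)\otimes a\}.
\]
The map $\delta$ is injective, with left inverse $\eps_C\otimes\id$. It is right $H$-colinear, so ${}^CH$ is a right coideal. Since $\pi$ is left $H$-linear,
\begin{equation}\label{eq:lin}
 \delta(xa)=\pi(x_{(1)})\otimes x_{(2)}a\qquad(x\in H,\ a\in{}^CH),
\end{equation}
so ${}^CH$ is also a subalgebra. For any right coideal $W$, the counit axiom gives
\begin{equation}\label{eq:test}
 W\subseteq{}^CH\iff w-\eps(w)1\in I\ \text{ for all }w\in W.
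\end{equation}
In particular $H({}^CH)^+\subseteq I$.

Conversely, let $A$ be a right coideal subalgebra. Then $\Delta(a)-1\otimes a\in A^+\otimes H$ for $a\in A$. Hence the left ideal $HA^+$ is a coideal, and $A\subseteq{}^CH$ for $C=H/HA^+$.

Finally, we need Koppinen's observation in the following form, valid for every left module quotient coalgebra $C$:
\begin{equation}\label{eq:kop}
 S^{-1}(a)-\eps(a)1\in I\qquad(a\in{}^CH).
\end{equation}
Indeed, $S^{-1}(a)\pi(1)=S^{-1}(a_{(2)})\pi(a_{(1)})=\eps(a)\pi(1)$.

\section{Coideal subalgebras and orthogonal projections}\label{se.proj}

We attach one projection to a subalgebra and another to a quotient. The two constructions are independent of each other.

\begin{proposition}\label{pr.E}
Let $A$ be a right coideal $*$-subalgebra and $C=H/HA^+$. The inclusion $A\to H$ has a unique right $A$-linear, right $H$-colinear retraction $E$. With $\varphi=\eps\circ E$ we have
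\begin{equation}\label{eq:E}
 E(x)=\varphi(x_{(1)})x_{(2)},\qquad \varphi(1)=1,\qquad \varphi(HA^+)=0,\qquad h\circ E=h.
\end{equation}
Moreover, $A={}^CH$.
\end{proposition}

\begin{proof}
{\bf (a): Existence.} Let $\eps_\alpha$ equal $\eps$ on $H_\alpha$ and vanish on the other summands. The $H_\alpha$-component of $a\in A$ is $a_{(1)}\eps_\alpha(a_{(2)})$, which lies in $A$. Thus $A=\bigoplus_\alpha(A\cap H_\alpha)$. Taking orthogonal complements for $h(xy^*)$ inside each $H_\alpha$, and using that $A$ is closed under $*$, we obtain
\[
 H=A\oplus A^\perp,\qquad A^\perp=\{x\in H\mid h(xA)=0\}.
\]
Clearly $A^\perp$ is a right $A$-module. It is also a right coideal, because for $x\in A^\perp$ and $a\in A$
\[
 h(x_{(1)}a)\,x_{(2)}=h(x_{(1)}a_{(1)})\,x_{(2)}a_{(2)}S(a_{(3)})=h(xa_{(1)})\,S(a_{(2)})=0.
\]
So the projection onto $A$ along $A^\perp$ is a retraction of the required kind.

{\bf (b): The remaining claims.} Let $E$ be any such retraction. Applying $\eps\otimes\id$ to $\Delta\circ E=(E\otimes\id)\circ\Delta$ gives the first formula in \eqref{eq:E}. The next two follow from $E(1)=1$ and $\varphi(xa)=\varphi(x)\eps(a)$ for $a\in A$. The last follows from $\varphi(x_{(1)})h(x_{(2)})=\varphi(1)h(x)$.

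Now $h(xa)=h(E(x)a)$ for $a\in A$, so $x-E(x)\in A^\perp$. This proves uniqueness. Since $\varphi$ factors through $C$, every $x\in{}^CH$ satisfies $E(x)=\varphi(1)x=x$, and so lies in $A$.
\end{proof}

\begin{proposition}\label{pr.e}
Let $C=H/I$ be a left module quotient $*$-coalgebra, $A={}^CH$, and $V\subseteq H$ a finite-dimensional right coideal. Then $VA$ is a projective right $A$-module, and $V\cap I\subseteq VA^+$.
\end{proposition}

\begin{proof}
Choose $v$ and $u$ as in \S\ref{subse.cqg}, with $v_{r+1},\dots,v_n$ spanning $V\cap I$. Then $\pi(v_1),\dots,\pi(v_r)$ are linearly independent. Let $p$ be the diagonal matrix with $r$ ones followed by $n-r$ zeros, and consider the idempotent
\[
 e=u^*pu\in M_n(H),\qquad\text{for which }\eps(e)=p.
\]

{\bf (a): The entries of $e$ lie in $A$.} For $j>r$ we have
\[
 0=\Delta_C(\pi(v_j))=\sum_{i\le r}\pi(v_i)\otimes\pi(u_{ij}).
\]
So for $i\le r<j$ the element $u_{ij}$ lies in $I$, and hence so does $u_{ji}=u_{ij}^\dagger$. In other words $pu-up\in M_n(I)$. As $I$ is a left ideal,
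\[
 e-\eps(e)=u^*(pu-up)\in M_n(I).
\]
The entries of $e$ span a right coideal, since $\Delta(e_{jk})=\sum_{l,m}e_{lm}\otimes u_{lj}^*u_{mk}$. By \eqref{eq:test} they belong to $A$.

{\bf (b): Conclusion.} For a column $a\in A^n$, formula \eqref{eq:lin} gives
\[
 \delta(va)=\sum_{i\le r}\pi(v_i)\otimes(ua)_i.
\]
Since $\delta$ is injective,
\begin{equation}\label{eq:ker}
 va=0\iff pua=0\iff ea=0.
\end{equation}
Therefore $VA=vA^n$ is isomorphic to the direct summand $eA^n$ of $A^n$.

Applying \eqref{eq:ker} to the columns of $1-e$ gives $v=ve$. For $j>r$ we have $\eps(e_{ij})=p_{ij}=0$ for all $i$, so $v_j=\sum_iv_ie_{ij}\in VA^+$.
\end{proof}

\section{The correspondence and faithful flatness}\label{se.corr}

\begin{theorem}\label{th.corr}
The maps $A\mapsto H/HA^+$ and $C\mapsto{}^CH$ are inverse bijections between the right coideal $*$-subalgebras and the left module quotient $*$-coalgebras of $H$.
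\end{theorem}

\begin{proof}
{\bf (a): Starting from a subalgebra $A$.} Put $C=H/HA^+$. For $a\in A^+$, \eqref{eq:kop} gives $a^\dagger=S^{-1}(a^*)\in HA^+$. Since $\dagger$ is a multiplicative involution, $(HA^+)^\dagger=HA^+$. So $C$ is a quotient $*$-coalgebra, and ${}^CH=A$ by Proposition~\ref{pr.E}.

{\bf (b): Starting from a quotient $C=H/I$.} Put $A={}^CH$. Applying $\dagger$ to \eqref{eq:kop} gives $a^*-\eps(a^*)1\in I$ for $a\in A$. The elements $a^*$ form a right coideal, so they lie in $A$ by \eqref{eq:test}. Thus $A$ is a $*$-subalgebra. Every element of $I$ lies in a finite-dimensional right coideal, so $I\subseteq HA^+$ by Proposition~\ref{pr.e}. The reverse inclusion was noted in \S\ref{subse.coid}.
\end{proof}

\begin{corollary}\label{cor.flat}
$H$ is faithfully flat on both sides over each right coideal $*$-subalgebra $A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th.corr}, Proposition~\ref{pr.e} applies to $A$. The right $A$-module $H$ is thus the directed union of the projective modules $VA$, and so it is flat. It is faithfully flat because $A$ is a direct summand of it, which makes $M\to H\otimes_AM$ injective for every left $A$-module $M$. The left-handed statement follows, since $*$ is a ring anti-automorphism of $H$ that preserves $A$.
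\end{proof}

The categorical statements on which \cite{Chi18} builds can now be recovered as consequences. We record them for completeness; they are not used in the proof of the main theorem. Write $\cM_A^H$ for the category of right $A$-modules with a compatible right $H$-coaction, and ${}_H^C\cM$ for that of left $H$-modules with a compatible left $C$-coaction.

\begin{corollary}
For a right coideal $*$-subalgebra $A$, the coalgebra $C=H/HA^+$ is cosemisimple, and the functors
\[
 \cM_A^H\to\cM^C,\ M\mapsto M/MA^+\qquad\text{and}\qquad{}_A\cM\to{}_H^C\cM,\ M\mapsto H\otimes_AM
\]
are equivalences.
\end{corollary}

\begin{proof}
Let $W$ be a right $C$-subcomodule of a finite-dimensional right coideal $V$. In an orthonormal basis adapted to $W$, the matrix $\pi(u)$ is block triangular. Since $u_{ij}^\dagger=u_{ji}$, it is block diagonal. So each $V$ is a semisimple $C$-comodule, and hence so are $H$ and $C$. Thus $C$ is cosemisimple. The right $C$-comodule $H$ is then coflat, and faithfully so because $\pi$ splits.

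By \cite[Theorem 1]{Tak79}, the first functor is an equivalence when $H$ is left faithfully flat over $A$. By \cite[Theorem 2]{Tak79}, the second is one when $A={}^CH$ and $H$ is right faithfully coflat over $C$. All these hypotheses have been checked.
\end{proof}

\section{Expectations and positivity}\label{se.exp}

Fix a right coideal $*$-subalgebra $A$, with $E$ and $\varphi$ as in Proposition~\ref{pr.E}. By uniqueness, $E$ is the expectation considered in \cite{Chi18}. The following result completes the proof of the main theorem.

\begin{theorem}\label{th.pos}
These conditions are equivalent:
\begin{enumerate}
\item[(1)] $S^2(A)=A$;
\item[(2)] for all $x_1,\dots,x_m\in H$, the matrix $[E(x_i^*x_j)]$ equals $b^*b$ for a rectangular matrix $b$ over $A$;
\item[(3)] $E$ is positive in the sense of \eqref{eq:pos};
\item[(4)] $\varphi(x^*x)\ge0$ for all $x\in H$;
\item[(5)] $E$ extends to a unital completely positive projection of $H_u$ onto $A_u$.
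\end{enumerate}
\end{theorem}

The antipode enters only through the next lemma. A functional $f$ on $H$ is \emph{hermitian} if $f(x^*)=\overline{f(x)}$ for all $x$.

\begin{lemma}\label{le.phi}
$\varphi$ is hermitian if and only if $S^2(A)=A$.
\end{lemma}

\begin{proof}
We show that both conditions are equivalent to $\varphi\circ S^{-1}=\varphi$. Write $(f*g)(x)=f(x_{(1)})g(x_{(2)})$. By \eqref{eq:E} we have $\varphi*f=f\circ E$, so
\begin{equation}\label{eq:absorb}
 \varphi*f=\varphi\qquad\text{whenever }f|_A=\eps|_A.
\end{equation}
By \eqref{eq:kop} and \eqref{eq:E}, the functional $\varphi\circ S^{-1}$ agrees with $\eps$ on $A$.

{\bf (a): The hermitian condition.} The formula $f^\dagger(x)=\overline{f(x^\dagger)}$ defines an involution on functionals that reverses convolution. For $a\in A$ we have $\varphi^\dagger(a)=\overline{\varphi(S^{-1}(a^*))}=\eps(a)$. Hence $\varphi=\varphi*\varphi^\dagger$ by \eqref{eq:absorb}, and so $\varphi=\varphi^\dagger$. Evaluating at $x^*$ gives
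\[
 \varphi(x^*)=\overline{\varphi(S^{-1}(x))}.
\]
Thus $\varphi$ is hermitian exactly when $\varphi\circ S^{-1}=\varphi$.

{\bf (b): Invariance under $S^2$.} If $\varphi\circ S^{-1}=\varphi$, then by \eqref{eq:E} the coalgebra automorphism $S^2$ commutes with $E$, so $S^2(A)=A$.

Conversely, if $S^2(A)=A$, then $\varphi\circ S=(\varphi\circ S^{-1})\circ S^2$ agrees with $\eps$ on $A$, so $\varphi=\varphi*(\varphi\circ S)$. Composing with $S^{-1}$ reverses convolution. Together with \eqref{eq:absorb} this gives
\[
 \varphi\circ S^{-1}=\varphi*(\varphi\circ S^{-1})=\varphi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.pos}]
{\bf (1) $\Rightarrow$ (2).} By Lemma~\ref{le.phi} and \eqref{eq:E}, $E$ commutes with $*$. Being right $A$-linear, it is therefore an $A$-bimodule map.

Take a finite-dimensional right coideal containing the $x_i$, with $v$ and $u$ as in \S\ref{subse.cqg}. Since $(x_1,\dots,x_m)=vc$ for a scalar matrix $c$, it suffices to factor $G=E(v^*v)\in M_n(A)$. By \eqref{eq:E},
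\[
 G=u^*gu,\qquad\text{where }g=\varphi(v^*v)
\]
is a hermitian scalar matrix. Let $g=\sum_\lambda\lambda p_\lambda$ be its spectral decomposition. Each $p_\lambda$ is a polynomial in $g$. So the non-zero self-adjoint idempotent $e_\lambda=u^*p_\lambda u$ is a polynomial in $G$, and lies in $M_n(A)$. Consequently
\[
 \lambda\,e_\lambda^*e_\lambda=e_\lambda^*Ge_\lambda=E\big((ve_\lambda)^*(ve_\lambda)\big).
\]
Apply $h\circ\Tr$ and use $h\circ E=h$. For any matrix $y$ over $H$, the number $h(\Tr(y^*y))=\sum_{i,j}h(y_{ij}^*y_{ij})$ is non-negative, and vanishes only if $y=0$. It follows that $\lambda\ge0$. Hence $G=b^*b$ with $b=\sum_\lambda\sqrt\lambda\,e_\lambda\in M_n(A)$.

{\bf (2) $\Rightarrow$ (3).} If $a$ is the column of the $a_i$, the sum in \eqref{eq:pos} equals $(ba)^*(ba)$.

{\bf (3) $\Rightarrow$ (4).} The counit is a one-dimensional $*$-representation, so it extends to a character of $H_u$. Thus $\varphi(x^*x)=\eps(E(x^*x))\ge0$.

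{\bf (4) $\Rightarrow$ (1).} A positive functional on a unital $*$-algebra is hermitian, so Lemma~\ref{le.phi} applies.

{\bf (4) $\Rightarrow$ (5) $\Rightarrow$ (3).} Since $v=\eps(v)u$ in \S\ref{subse.cqg}, $H$ is spanned by entries of unitary matrices. These act as contractions in the GNS representation of $\varphi$, so $\varphi$ extends to a state on $H_u$. By universality, $\Delta$ extends to a $*$-homomorphism $H_u\to H_u\otimes_{\min}H_u$. Then $(\varphi\otimes\id)\circ\Delta$ is a unital completely positive extension of $E$, and by continuity it is a projection onto $A_u$. Finally, complete positivity implies \eqref{eq:pos}.
\end{proof}

\end{document}
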